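\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cont}{\mathfrak c}
\newcommand{\sC}{\mathsf C}
\newcommand{\rarrow}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Rings whose modules have minimal generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rant proved that a local ring is left perfect if and only if all its left modules have minimal generating sets. We show that this fails for general rings, and we find the condition that replaces perfectness: every module requiring an infinite number $\kappa$ of generators must have a semisimple quotient of length~$\kappa$. For a left Noetherian ring, this means just that all nonzero modules have maximal submodules. A commutative ring whose modules have minimal generating sets is semiartinian; the proof uses a module built from van Douwen's line. The converse holds for countable commutative rings, but not for all commutative rings.
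\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A generating set of a module is \emph{minimal} if none of its proper subsets generates the module. Finitely generated modules, free modules, and semisimple modules have minimal generating sets, while the abelian group $\mathbb Q$ has none. We call a module \emph{minimally generated} if it has such a set.

This notion is a close relative of that of a projective cover. Bass~\cite{Bas} characterized the \emph{left perfect} rings, those over which all left modules have projective covers, and over these rings all left modules are minimally generated. In 1980, Rant~\cite{Ran} proved the converse for local rings. Nashier and Nichols~\cite{NN} showed that an arbitrary ring is left perfect under a stronger assumption, namely, that \emph{every} generating set of every left module contains a minimal one. The stronger property was studied further in~\cite{HR3}. The relation between minimal generating sets and projective covers has been taken up again by Ercolanoni and Facchini~\cite{EF} for local rings, and by Facchini~\cite{Fac} for general ones.

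These results leave open the following problem. \emph{Must a ring be left perfect if all its left modules are minimally generated? If not, which rings have this property?} The first question has a negative answer, both for Noetherian domains (Example~\ref{cozzens-ex}) and for commutative rings (Example~\ref{finite-rank-ex}). Most of this paper is about the second one.

There is an easy necessary condition. A module with a minimal generating set of infinite cardinality $\kappa$ maps onto a direct sum of $\kappa$ simple modules. For a single module this is not sufficient, even over a discrete valuation ring. Our main result, Theorem~\ref{criterion-thm}, says that over any ring the condition becomes sufficient once it is imposed on all the quotients of the module. This characterizes the rings in question, and shows that their class is closed under Morita equivalence.

The closest earlier work on individual modules is that of R\r{u}\v{z}i\v{c}ka~\cite{Ruz} and of Hrbek and R\r{u}\v{z}i\v{c}ka~\cite{HR1,HR2}. They call minimal generating sets \emph{weak bases}, and they determined which abelian groups and which modules over Dedekind domains have one. We take from them the method of lifting generators from semisimple quotients, and the idea that two different primes give more freedom than one. In Theorem~\ref{single-module-thm} we use this method, with maximal left ideals in the place of primes, to describe the minimally generated modules over an arbitrary ring.

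A ring is called \emph{left max} if every nonzero left module has a maximal submodule. Over such a ring, all the countably generated modules are minimally generated (Proposition~\ref{countable-prop}). What happens in higher cardinalities depends on the ring. For left Noetherian rings no further obstruction appears, so all the modules are minimally generated exactly when the ring is left max (Theorem~\ref{noetherian-thm}).

For commutative rings there is a further obstruction, which is topological. Suppose that $R$ is a commutative max ring whose spectrum is not scattered. Then there is an $R$-module which needs $2^{\aleph_0}$ generators, although all its semisimple quotients are countably generated (Theorem~\ref{cantor-module-thm}). It is built from a locally compact space constructed by van Douwen~\cite{vD}, and no set-theoretic hypotheses are needed. It follows that a countable commutative ring has all its modules minimally generated if and only if it is semiartinian (Corollary~\ref{first-countable-cor}). For general commutative rings, Theorem~\ref{commutative-thm} gives one necessary and one sufficient condition on the spectrum. We do not obtain a purely topological restatement of our criterion in that generality.

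\section{Preliminaries}

Rings are associative and unital, and modules are left modules. The Jacobson radical of a ring $R$ is denoted by $J(R)$. For a subset $Y$ of an $R$-module $M$, we write $RY$ for the submodule generated by~$Y$. The least cardinality of a generating set of $M$ is denoted by $\gen(M)$.

The \emph{length} of a semisimple module $L$ is the cardinality of the index set in a decomposition of $L$ into a direct sum of simple modules. If the length is infinite, then it is equal to $\gen(L)$.

Let us call a subset $Y\subset M$ \emph{top-independent} if there are simple modules $S_y$, \,$y\in Y$, and a homomorphism
\begin{equation} \label{marking}
 \pi=(\pi_y)_{y\in Y}\colon M\rarrow\bigoplus\nolimits_{y\in Y}S_y
\end{equation}
such that $\pi_y(y)\ne0$ and $\pi_y(y')=0$ for all $y\ne y'$ in~$Y$. In this case $\pi$ maps $RY$ onto the direct sum. It is important that the target of $\pi$ is the direct sum and not the product.

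The next two lemmas are elementary. Statements of this kind are used in~\cite{Ran,Ruz,HR1}, and we include the proofs for completeness.

\begin{lem} \label{minimal-lem}
\textup{(a)} A generating set of a module is minimal if and only if it is top-independent. \par
\textup{(b)} A nonzero minimally generated module has a maximal submodule. \par
\textup{(c)} If $M$ is minimally generated and $\gen(M)$ is infinite, then every minimal generating set of $M$ has cardinality $\gen(M)$, and $M$ has a semisimple quotient of length $\gen(M)$.
\end{lem}

\begin{proof}
If $Y$ is top-independent, then $\pi_y$ shows that $y\notin R(Y\setminus\{y\})$. Conversely, let $Y$ be a minimal generating set of~$M$. For every $y\in Y$, the module $M/R(Y\setminus\{y\})$ is nonzero and generated by the coset of~$y$. Let $S_y$ be one of its simple quotients and $\pi_y\colon M\rarrow S_y$ the resulting map. Any element of $M$ is a finite linear combination of elements of $Y$, so it is annihilated by all but finitely many~$\pi_y$. This proves~(a), and (b) follows. For~(c), notice that $Y$ is infinite and $\pi$ is surjective, so
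$$
 |Y|=\gen\Bigl(\bigoplus\nolimits_{y\in Y}S_y\Bigr)\le\gen(M)\le|Y|. \qedhere
$$
\end{proof}

\begin{lem} \label{extension-lem}
Let $Y\subset M$ be a top-independent subset. If $M/RY$ is minimally generated, then so is~$M$.
\end{lem}

\begin{proof}
Let $\pi$ be as in~\eqref{marking}. Since $\pi(RY)=\pi(M)$, we have $M=RY+\ker\pi$. Hence a minimal generating set of $M/RY$ can be lifted bijectively to a subset $Z\subset\ker\pi$. The set $Y\cup Z$ generates~$M$. An element $y\in Y$ cannot be omitted, because $\pi_y$ annihilates all the other elements. An element of $Z$ cannot be omitted either, as one sees in $M/RY$.
\end{proof}

Large semisimple quotients will be produced in the following way.

\begin{lem} \label{point-finite-lem}
Let $I$ be an infinite set and $f=(f_i)\colon M\rarrow\bigoplus_{i\in I}N_i$ a homomorphism. Assume that each of the modules $f_i(M)$ has a maximal submodule. Then $M$ has a semisimple quotient of length~$|I|$.
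\end{lem}

\begin{proof}
Replacing $N_i$ first by $f_i(M)$ and then by a simple quotient of it, we can assume that the $N_i$ are simple and the $f_i$ are nonzero. Then $f(M)$ is semisimple of some length $\lambda\le|I|$, so it is generated by $\lambda$ elements. Their supports are finite subsets of $I$, and these subsets cover $I$ because no $f_i$ vanishes. Thus $\lambda=|I|$.
\end{proof}

We recall from~\cite[Lemma~28.3]{AF} that three conditions on a two-sided ideal $T\subset R$ are equivalent: $T$ is left T-nilpotent; $TM\ne M$ for every nonzero module $M$; and $TM$ is superfluous in $M$ for every module~$M$. In particular, the Jacobson radical of a left max ring is left T-nilpotent. A ring $R$ is left perfect if and only if $J(R)$ is left T-nilpotent and $R/J(R)$ is semisimple Artinian~\cite[Theorem~28.4]{AF}.

\begin{lem} \label{radical-lem}
Let $T\subset R$ be a left T-nilpotent two-sided ideal. Then all $R$-modules are minimally generated if and only if all $R/T$-modules are.
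\end{lem}

\begin{proof}
The ``only if'' part is clear. As $TM$ is superfluous, a subset of an $R$-module $M$ generates $M$ whenever its image generates $M/TM$. So any bijective lifting of a minimal generating set of $M/TM$ is a minimal generating set of~$M$.
\end{proof}

\section{Semisimple Quotients and Minimal Generating Sets}

In this section $R$ is an arbitrary ring. Our main result is the following criterion.

\begin{thm} \label{criterion-thm}
Let\/ $\sC$ be a class of $R$-modules closed under homomorphic images, for example, the class of all $R$-modules. The following conditions are equivalent:
\begin{enumerate}
\item every module in\/ $\sC$ is minimally generated;
\item every module $M\in\sC$ that is not finitely generated has a semisimple quotient of length $\gen(M)$.
\end{enumerate}
\end{thm}

The difficulty is that elements lifted from a semisimple quotient need not generate the module. We will show that the missing generators can be absorbed into the lifted ones, except when the quotient is essentially a vector space over a single division ring.

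Let $\kappa$ be an infinite cardinal. By a \emph{mixed module of length~$\kappa$} we mean a module isomorphic to
\begin{equation} \label{mixed}
 \bigoplus\nolimits_{\alpha<\kappa}(R/\m_\alpha\oplus R/\n_\alpha),
\end{equation}
where $\m_\alpha$ and $\n_\alpha$ are maximal left ideals and $\m_\alpha\ne\n_\alpha$ for every~$\alpha$. The simple modules $R/\m_\alpha$ and $R/\n_\alpha$ are allowed to be isomorphic. The next proposition is a noncommutative form of the argument with two primes from~\cite{Ruz,HR1,HR2}.

\begin{prop} \label{absorption-prop}
Let $\kappa$ be an infinite cardinal and $M$ a module with $\gen(M)\le\kappa$. If $M$ has a mixed quotient of length~$\kappa$, then $M$ is minimally generated.
\end{prop}

\begin{proof}
Let $\pi$ be a surjection of $M$ onto the module~\eqref{mixed}. Denote by $s_\alpha\in R/\m_\alpha$ and $t_\alpha\in R/\n_\alpha$ the cosets of~$1$. Since $\m_\alpha+\n_\alpha=R$, we can write $1=a_\alpha+b_\alpha$ with $a_\alpha\in\m_\alpha$ and $b_\alpha\in\n_\alpha$. Choose $u_\alpha\in M$ with $\pi(u_\alpha)=s_\alpha-t_\alpha$. Then
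\begin{equation} \label{separation}
 \pi(b_\alpha u_\alpha)=s_\alpha
 \qquad\text{and}\qquad
 \pi(-a_\alpha u_\alpha)=t_\alpha.
\end{equation}
It follows that $M=U+\ker\pi$, where $U=\sum_\alpha Ru_\alpha$.

Take a generating family of $M$ indexed by $\kappa$, and subtract a suitable element of $U$ from each of its members. We obtain elements $k_\alpha\in\ker\pi$, \,$\alpha<\kappa$, which generate $M$ together with the~$u_\alpha$. Put
$$
 x_\alpha=k_\alpha+b_\alpha u_\alpha
 \qquad\text{and}\qquad
 y_\alpha=k_\alpha-a_\alpha u_\alpha.
$$
We have $u_\alpha=x_\alpha-y_\alpha$ and $k_\alpha=x_\alpha-b_\alpha u_\alpha$, so the elements $x_\alpha$ and $y_\alpha$ generate~$M$. By~\eqref{separation}, $\pi(x_\alpha)=s_\alpha$ and $\pi(y_\alpha)=t_\alpha$. Thus this generating set is top-independent, and it is minimal by Lemma~\ref{minimal-lem}(a).
\end{proof}

\begin{lem} \label{dichotomy-lem}
Let $L=\bigoplus_{i\in I}S_i$ be a direct sum of simple modules, where $|I|=\kappa$ is infinite. Then at least one of the following holds: \par
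\textup{(a)} $L$ has a mixed direct summand of length~$\kappa$; \par
\textup{(b)} there are a two-sided ideal\/ $\m\subset R$ and a subset $I'\subset I$ such that $R/\m$ is a division ring, $|I\setminus I'|<\kappa$, and $S_i\simeq R/\m$ for all $i\in I'$.
\end{lem}

\begin{proof}
Call a two-element subset $\{i,j\}\subset I$ a \emph{mixed pair} if there are nonzero elements $s\in S_i$ and $t\in S_j$ with different annihilators. Choose a maximal family of pairwise disjoint mixed pairs. If it has cardinality $\kappa$, then (a) holds.

Otherwise, let $I'$ be the set of the indices not used by the family. Then $|I\setminus I'|<\kappa$, and $I'$ is an infinite set containing no mixed pair. Therefore all the nonzero elements of all the modules $S_i$, \,$i\in I'$, have the same annihilator~$\m$. So $S_i\simeq R/\m$ for $i\in I'$, and $\m$ is the annihilator of the whole module~$S_i$. Thus $\m$ is a two-sided ideal which is maximal as a left ideal, and $R/\m$ is a division ring.
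\end{proof}

Notice that, for an ideal $\m$ as in~(b), any subset $Y\subset M$ that is linearly independent modulo $\m M$ is top-independent. Indeed, the vector space $M/\m M$ over $R/\m$ can be projected onto the span of the image of~$Y$.

\begin{proof}[Proof of Theorem~\ref{criterion-thm}]
The implication (1)\,$\Longrightarrow$\,(2) is Lemma~\ref{minimal-lem}(c). Assuming~(2), we prove that a module $M\in\sC$ is minimally generated by induction on the cardinal $\kappa=\gen(M)$. If $\kappa$ is finite, any generating set of cardinality $\kappa$ is minimal.

Let $\kappa$ be infinite. Apply Lemma~\ref{dichotomy-lem} to a semisimple quotient of $M$ of length~$\kappa$. In case~(a), we are done by Proposition~\ref{absorption-prop}. In case~(b), the vector space $M/\m M$ over the division ring $R/\m$ has dimension~$\kappa$. Lift one of its bases bijectively to a subset $Y\subset M$, and put $N=M/RY$. Then $Y$ is top-independent, $N\in\sC$, and $\m N=N$.

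If $\gen(N)<\kappa$, then $N$ is minimally generated by the induction hypothesis. So is $M$, by Lemma~\ref{extension-lem}.

If $\gen(N)=\kappa$, then by~(2) the module $N$ has a quotient $L=\bigoplus_{\alpha<\kappa}R/\n_\alpha$, where the $\n_\alpha$ are maximal left ideals. Since $\m L=L$, none of the $\n_\alpha$ is equal to~$\m$. Consider the natural map
$$
 M\rarrow M/\m M\oplus L.
$$
Its second component is surjective, and it maps $RY$ onto $M/\m M\oplus0$. Hence it is surjective. The target is a mixed module of length~$\kappa$, so Proposition~\ref{absorption-prop} applies again.
\end{proof}

The same arguments describe the minimally generated modules one at a time. The description is recursive, and the recursion stops after finitely many steps because the number of generators decreases.

\begin{thm} \label{single-module-thm}
Let $M$ be an $R$-module for which $\kappa=\gen(M)$ is infinite. Then $M$ is minimally generated if and only if at least one of the following holds: \par
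\textup{(a)} $M$ has a mixed quotient of length~$\kappa$; \par
\textup{(b)} there are a two-sided ideal\/ $\m\subset R$ and a subset $Y\subset M$ such that $R/\m$ is a division ring, $Y$ is linearly independent modulo\/ $\m M$, and $M/RY$ is a minimally generated module with $\gen(M/RY)<\kappa$.
\end{thm}

\begin{proof}
The ``if'' part follows from Proposition~\ref{absorption-prop} and Lemma~\ref{extension-lem}. Conversely, let $Z$ be a minimal generating set of~$M$. By Lemma~\ref{minimal-lem}, we have $|Z|=\kappa$, and there is a surjection $\pi\colon M\rarrow\bigoplus_{z\in Z}S_z$ as in~\eqref{marking}. Apply Lemma~\ref{dichotomy-lem} to this direct sum. Its first case gives~(a).

In its second case, we have a subset $Y\subset Z$ with $|Z\setminus Y|<\kappa$ and $S_y\simeq R/\m$ for all $y\in Y$. The map $(\pi_y)_{y\in Y}$ annihilates $\m M$ and takes $Y$ to a basis of the vector space $\bigoplus_{y\in Y}S_y$. So $Y$ is linearly independent modulo $\m M$. The image of $Z\setminus Y$ is a minimal generating set of $M/RY$, and (b) holds.
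\end{proof}

\begin{cor} \label{no-division-cor}
Suppose that no quotient ring of $R$ is a division ring; for example, $R$ can be a full matrix ring of size $n\ge2$ over any ring. Then an $R$-module $M$ is minimally generated if and only if it is finitely generated or has a semisimple quotient of length $\gen(M)$.
\end{cor}

\begin{proof}
Case~(b) of Lemma~\ref{dichotomy-lem} cannot occur. It remains to apply Proposition~\ref{absorption-prop} and Lemma~\ref{minimal-lem}(c).
\end{proof}

\begin{ex}
The assumption on $R$ in Corollary~\ref{no-division-cor} cannot be dropped. Let $R=\mathbb Z_{(p)}$ and $M=R^{(\omega)}\oplus\mathbb Q$. Then $\gen(M)=\aleph_0$, and $M/pM$ is semisimple of length~$\aleph_0$. As $M$ is torsion-free, any nontrivial linear relation between its elements can be divided by $p$ until one of the coefficients is invertible. So a minimal generating set of $M$ would be a basis. But $M$ is not free.
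\end{ex}

\begin{cor} \label{morita-cor}
The class of rings over which all left modules are minimally generated is closed under Morita equivalence.
\end{cor}

\begin{proof}
An equivalence of module categories preserves finitely generated modules, simple modules, direct sums, and epimorphisms. If $M$ is not finitely generated, then $\gen(M)$ is the least number of finitely generated modules whose direct sum maps onto~$M$. Hence condition~(2) of Theorem~\ref{criterion-thm} for the class of all modules is preserved.
\end{proof}

\section{Max Rings and Noetherian Rings}

By Lemma~\ref{minimal-lem}(b), a ring whose left modules are all minimally generated is left max. In this section we discuss several situations in which the converse holds. The main one is the Noetherian case.

\begin{thm} \label{noetherian-thm}
Let $R$ be a left Noetherian ring. Then all left $R$-modules are minimally generated if and only if $R$ is left max.
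\end{thm}

The chain condition enters through the following lemma. We use the fact that, over a left Noetherian ring, direct sums of injective left modules are injective~\cite[Proposition~18.13]{AF}.

\begin{lem} \label{injective-lem}
Let $R$ be a left Noetherian ring and $M$ an $R$-module for which $\kappa=\gen(M)$ is infinite. Then there are modules $E_\alpha$, \,$\alpha<\kappa$, and a homomorphism $M\rarrow\bigoplus_{\alpha<\kappa}E_\alpha$ all of whose components are nonzero.
\end{lem}

\begin{proof}
No subset of cardinality less than $\kappa$ generates~$M$. So we can choose elements $x_\alpha\in M$, \,$\alpha<\kappa$, such that $x_\alpha$ does not belong to the submodule $M_\alpha=\sum_{\beta<\alpha}Rx_\beta$. Let $E_\alpha$ be an injective envelope of $M_{\alpha+1}/M_\alpha$, and let $h_\alpha\colon M_{\alpha+1}\rarrow E_\alpha$ be the natural map.

By recursion on $\alpha\le\kappa$, we construct homomorphisms
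$$
 f_\alpha\colon M_\alpha\rarrow\bigoplus\nolimits_{\beta<\alpha}E_\beta,
$$
each extending the previous ones. Put $f_0=0$, and take unions at the limit steps. Given $f_\alpha$, use the injectivity of its target to extend it to a map $g_\alpha\colon M_{\alpha+1}\rarrow\bigoplus_{\beta<\alpha}E_\beta$, and put $f_{\alpha+1}=(g_\alpha,h_\alpha)$. This extends $f_\alpha$ because $h_\alpha(M_\alpha)=0$.

Finally, extend $f_\kappa$ from $M_\kappa$ to $M$, using injectivity once more. The component of the resulting map with index $\alpha$ takes the value $h_\alpha(x_\alpha)\ne0$ at~$x_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noetherian-thm}]
Let $R$ be left max, and let $M$ be a module that is not finitely generated. The images of the components of the map from Lemma~\ref{injective-lem} are nonzero, so they have maximal submodules. By Lemma~\ref{point-finite-lem}, the module $M$ has a semisimple quotient of length $\gen(M)$. Now apply Theorem~\ref{criterion-thm}. The converse is Lemma~\ref{minimal-lem}(b).
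\end{proof}

\begin{ex} \label{cozzens-ex}
Cozzens~\cite{Coz} constructed a principal left and right ideal domain $R$ which is not a division ring and over which every simple left module is injective (pass to the opposite ring if necessary). Such a ring is left max: a nonzero cyclic submodule of a module $M$ maps onto a simple module, and this map extends to~$M$. By Theorem~\ref{noetherian-thm}, every left $R$-module has a minimal generating set. On the other hand, $R$ is neither left nor right perfect, since a perfect domain is a division ring. So Rant's theorem does not extend even to rings without nontrivial idempotents.
\end{ex}

For countably generated modules no chain condition is needed.

\begin{prop} \label{countable-prop}
For any ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item every countably generated $R$-module is minimally generated;
\item every nonzero countably generated $R$-module has a maximal submodule.
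\end{enumerate}
In particular, they hold for all left max rings.
\end{prop}

\begin{proof}
Lemma~\ref{minimal-lem}(b) gives (1)\,$\Longrightarrow$\,(2). Assume~(2), and let $\gen(M)=\aleph_0$. Write $M$ as the union of an increasing sequence of finitely generated submodules~$M_n$. The projections define a map $M\rarrow\bigoplus_n M/M_n$, and each module $M/M_n$ has a maximal submodule. By Lemma~\ref{point-finite-lem}, the module $M$ has a semisimple quotient of length~$\aleph_0$. It remains to apply Theorem~\ref{criterion-thm} to the class of countably generated modules.
\end{proof}

For comparison, let us record how Rant's theorem, in its semilocal form, fits into this picture.

\begin{cor}
A ring $R$ is left perfect if and only if $R/J(R)$ is semisimple Artinian and all left $R$-modules are minimally generated.
\end{cor}

\begin{proof}
If all the modules are minimally generated, then $R$ is left max, so $J(R)$ is left T-nilpotent. This proves the ``if'' part. The ``only if'' part follows from Lemma~\ref{radical-lem}, as semisimple modules are minimally generated.
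\end{proof}

\section{A Large Module with Small Semisimple Quotients}

In this section $R$ is a commutative von Neumann regular ring and $X=\Spec R$. We recall some standard facts. All the prime ideals $x\in X$ are maximal, and $X$ is a compact Hausdorff space with a base of clopen sets. For every clopen subset $U\subset X$ there is an idempotent $e_U\in R$ whose image in the field $R/x$ is $1$ for $x\in U$ and $0$ for $x\notin U$. The localization of a module $M$ at $x$ is $M/xM$. In particular, $M=0$ whenever $xM=M$ for all $x\in X$.

A topological space is \emph{scattered} if each of its nonempty subspaces has an isolated point. We put $\cont=2^{\aleph_0}$.

\begin{thm} \label{cantor-module-thm}
Let $R$ be a commutative von Neumann regular ring whose spectrum is not scattered. Then there is an $R$-module $M$ with $\gen(M)=\cont$ such that every semisimple quotient of $M$ has at most countable length. In particular, $M$ has no minimal generating set.
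\end{thm}

We need two topological lemmas about the Cantor set $C=\{0,1\}^\omega$. The first one is well known.

\begin{lem} \label{onto-cantor-lem}
If $X$ is not scattered, then there is a continuous surjection $q\colon X\rarrow C$.
\end{lem}

\begin{proof}
Let $P\subset X$ be a nonempty subspace without isolated points. A clopen set that meets $P$ contains at least two points of~$P$. So it is the disjoint union of two clopen sets that both meet~$P$. Starting from $X$ and repeating this step, we obtain nonempty clopen sets $X_\sigma$, indexed by the finite binary strings, with $X_\sigma=X_{\sigma0}\sqcup X_{\sigma1}$. Let $q(x)$ be the infinite string such that $x\in X_\sigma$ for all its initial segments~$\sigma$. The map $q$ is continuous, and it is surjective by compactness.
\end{proof}

The second lemma is the part of van Douwen's construction~\cite{vD} that we need. The sets $K_c$ below are compact open neighborhoods in a locally compact topology on $C$ that is finer than the usual one. We will not refer to this finer topology, and all topological terms are meant in the usual sense.

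\begin{lem} \label{van-douwen-lem}
There are countable closed subsets $K_c\subset C$, indexed by the points $c\in C$, with the following properties: \par
\textup{(a)} $c\in K_c$; \par
\textup{(b)} if $d\in K_c$, then $K_c\cap U=K_d\cap U$ for some clopen neighborhood $U$ of~$d$; \par
\textup{(c)} every uncountable subset of $C$ has infinite intersection with some~$K_c$.
\end{lem}

\begin{proof}
Well-order $C$ in the order type of the initial ordinal~$\cont$. Let $A_\alpha$, \,$\alpha<\cont$, be a list of all the countable subsets of $C$ with uncountable closure. An uncountable closed subset of $C$ has cardinality~$\cont$. The cofinality of $\cont$ is uncountable, so each $A_\alpha$ lies in an initial segment of cardinality less than~$\cont$. Hence we can choose, by recursion on $\alpha$, pairwise distinct points $p_\alpha\in\overline{A_\alpha}$ such that $p_\alpha$ comes after all the points of $A_\alpha$ in the well-ordering.

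We define the sets $K_c$ by recursion along the well-ordering. If $c$ is not one of the points $p_\alpha$, put $K_c=\{c\}$. Suppose that $c=p_\alpha$. For $n<\omega$, let $U_n$ be the set of the points of $C$ that first differ from $c$ in the coordinate~$n$. These clopen sets form a partition of $C\setminus\{c\}$. Since $c\in\overline{A_\alpha}\setminus A_\alpha$, the set $N=\{n\mid A_\alpha\cap U_n\ne\varnothing\}$ is infinite. For every $n\in N$, choose a point $a_n\in A_\alpha\cap U_n$. The sets $K_{a_n}$ are already defined, and we put
$$
 K_c=\{c\}\cup\bigcup\nolimits_{n\in N}(K_{a_n}\cap U_n).
$$
This set is countable. It is closed because it contains $c$ and has closed intersection with every~$U_n$.

Property~(a) is clear, and (b) is proved by induction on~$c$. For $d=c$ there is nothing to prove. Otherwise we have $c=p_\alpha$ and $d\in K_{a_n}\cap U_n$ for some $\alpha$ and~$n$. Then $K_c$ agrees with $K_{a_n}$ on the neighborhood $U_n$ of $d$, and $K_{a_n}$ agrees with $K_d$ near $d$ by the induction hypothesis.

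To prove~(c), let $A\subset C$ be uncountable. A countable dense subset of $A$ has uncountable closure, so it is one of the sets~$A_\alpha$. By construction, $K_{p_\alpha}$ contains infinitely many points $a_n\in A_\alpha\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor-module-thm}]
Fix a map $q$ as in Lemma~\ref{onto-cantor-lem} and sets $K_c$ as in Lemma~\ref{van-douwen-lem}. For $c\in C$, let $m_c\in\prod_{x\in X}R/x$ be the element whose component at $x$ is $1$ if $q(x)\in K_c$ and $0$ otherwise. We put
$$
 M=\sum\nolimits_{c\in C}Rm_c\,\subset\,\prod\nolimits_{x\in X}R/x.
$$

For every element of $M$, the image under $q$ of its support is contained in a finite union of the sets $K_c$, so it is countable. As the element ranges over a generating set of $M$, these countable sets must cover~$C$. Indeed, $m_c$ is nonzero at all the points of the nonempty set $q^{-1}(c)$. Hence $\gen(M)=\cont$.

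Let $x\in X$, and let $\varphi\colon M\rarrow R/x$ be a nonzero homomorphism. We claim that, for every $c\in C$,
\begin{equation} \label{functional}
 \varphi(m_c)\ne0 \quad\Longleftrightarrow\quad q(x)\in K_c.
\end{equation}
Put $d=q(x)$. For a clopen neighborhood $U$ of $d$, the idempotent $e=e_{q^{-1}(U)}$ acts by the identity on $R/x$. So $\varphi(m)=\varphi(em)$ for all $m\in M$. If $d\notin K_c$, choose $U$ disjoint from~$K_c$; then $em_c=0$ and $\varphi(m_c)=0$. If $d\in K_c$, choose $U$ as in Lemma~\ref{van-douwen-lem}(b); then $em_c=em_d$ and $\varphi(m_c)=\varphi(m_d)$. Since $\varphi\ne0$ and the elements $m_c$ generate $M$, it follows that $\varphi(m_d)\ne0$. This proves~\eqref{functional}.

Now let $M\rarrow\bigoplus_{i\in I}R/x_i$ be a surjection onto a semisimple module. The image of $m_c$ has finite support. By~\eqref{functional}, this means that the set
$$
 \{\,i\in I\mid q(x_i)\in K_c\,\}
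$$
is finite for every $c\in C$. By Lemma~\ref{van-douwen-lem}(a), the map $i\longmapsto q(x_i)$ has finite fibers. By Lemma~\ref{van-douwen-lem}(c), its image is countable. Thus $I$ is countable. The last assertion of the theorem follows from Lemma~\ref{minimal-lem}(c).
\end{proof}

\section{Applications to Commutative Rings}

By a theorem of Hamsher~\cite{Ham}, a commutative ring $R$ is max if and only if $J(R)$ is T-nilpotent and $R/J(R)$ is von Neumann regular. In this case $R$ and $R/J(R)$ have the same spectrum.

A ring is \emph{semiartinian} if every nonzero module has a simple submodule. A commutative ring $R$ is semiartinian if and only if $J(R)$ is T-nilpotent and $R/J(R)$ is a semiartinian von Neumann regular ring~\cite{NP}. For an ideal $I$ of a commutative von Neumann regular ring $R$, the simple submodules of $R/I$ correspond to the isolated points of the closed set $\Spec R/I$. So the commutative semiartinian rings are exactly the commutative max rings with scattered spectrum.

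A topological space is \emph{left-separated} if it can be well-ordered in such a way that no point belongs to the closure of the set of its predecessors.

\begin{thm} \label{commutative-thm}
For a commutative ring $R$, each of the following conditions implies the next one:
\begin{enumerate}
\item $R$ is a max ring and\/ $\Spec R$ is left-separated;
\item every $R$-module is minimally generated;
\item $R$ is a max ring and\/ $\Spec R$ is scattered, that is, $R$ is semiartinian.
\end{enumerate}
\end{thm}

The proof of the first implication is a linear version of the standard argument showing that left-separated spaces are D-spaces in the sense of van Douwen and Pfeffer~\cite{vDP}.

\begin{proof}
Both (1) and~(2) imply that $R$ is a max ring. By Hamsher's theorem and Lemma~\ref{radical-lem}, we can therefore assume that $R$ is von Neumann regular. Then (2)\,$\Longrightarrow$\,(3) is Theorem~\ref{cantor-module-thm}.

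(1)\,$\Longrightarrow$\,(2). Let $(x_\alpha)_{\alpha<\lambda}$ be a well-ordering of $\Spec R$ as in the definition of a left-separated space. Each point $x_\alpha$ has a clopen neighborhood containing none of its predecessors. So there is an idempotent $e_\alpha\in R$ such that $e_\alpha\equiv1$ modulo $x_\alpha$ and $e_\alpha\in x_\beta$ for all $\beta<\alpha$.

Given a module $M$, we construct subsets $Y_\alpha\subset M$ by recursion. Consider the vector space
$$
 V_\alpha=M\Big/\Bigl(x_\alpha M+\sum\nolimits_{\beta<\alpha}RY_\beta\Bigr)
$$
over $R/x_\alpha$, and lift one of its bases bijectively to a subset $Y_\alpha\subset e_\alpha M$. This is possible because $e_\alpha$ acts by the identity on~$V_\alpha$. Put $Y=\bigcup_{\alpha<\lambda}Y_\alpha$.

By construction, $M=x_\alpha M+RY$ for every~$\alpha$. So all the localizations of $M/RY$ vanish, and $Y$ generates~$M$. For $\beta<\alpha$, the set $Y_\beta$ maps to zero in $V_\alpha$ by definition. For $\beta>\alpha$, it maps to zero because $Y_\beta\subset e_\beta M\subset x_\alpha M$. Since $Y_\alpha$ maps to a basis of $V_\alpha$, no element of $Y_\alpha$ can be omitted from~$Y$.
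\end{proof}

Under a countability assumption the three conditions coincide.

\begin{cor} \label{first-countable-cor}
Let $R$ be a commutative ring whose maximal ideals are countably generated, for example, a countable commutative ring. The following conditions are equivalent:
\begin{enumerate}
\item every $R$-module is minimally generated;
\item $R$ is semiartinian;
\item $R$ is a max ring with at most countably many prime ideals.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{commutative-thm} gives (1)\,$\Longrightarrow$\,(2). It also gives (3)\,$\Longrightarrow$\,(1), because a countable Hausdorff space is left-separated by any ordering of type at most~$\omega$.

Assume~(2), so that $X=\Spec R$ is a scattered compact Hausdorff space. If a maximal ideal $x$ is generated by elements $r_n$, \,$n<\omega$, then $X\setminus\{x\}$ is the union of the compact sets $\{y\mid r_n\notin y\}$. Let $F$ be the set of the points of $X$ that have no countable neighborhood. If $F$ is nonempty, then it has an isolated point $x$, and we can choose a clopen set $U$ with $U\cap F=\{x\}$. Now $U\setminus\{x\}$ is a countable union of compact sets, each of which is covered by finitely many countable open sets. So $U$ is countable, contrary to $x\in F$. Thus $F=\varnothing$, and $X$ is countable by compactness. This proves~(3).
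\end{proof}

We finish with three examples.

\begin{ex} \label{finite-rank-ex}
A scattered space $X$ of finite Cantor--Bendixson rank is left-separated. To see this, list the points in the order of decreasing rank, well-ordering each rank arbitrarily. A point of rank $j$ is isolated in the derived set $X^{(j)}$, which contains all its predecessors.

For instance, let $k$ be a field, $I$ an infinite set, and $R$ the ring of the functions $I\rarrow k$ that are constant outside a finite subset. This ring is von Neumann regular, and its spectrum is the one-point compactification of~$I$. By Theorem~\ref{commutative-thm}, all $R$-modules are minimally generated. The ring $R$ is not perfect, since it has an infinite set of nonzero orthogonal idempotents.
\end{ex}

\begin{ex}
Let $R$ be the countable Boolean ring of the clopen subsets of the Cantor set. It is a max ring, so by Proposition~\ref{countable-prop} all its countably generated modules are minimally generated. By Theorem~\ref{cantor-module-thm}, some module with $\cont$ generators is not. Thus the property studied in this paper cannot be tested on countably generated modules, even over a countable commutative ring.
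\end{ex}

\begin{ex}
Condition~(3) of Theorem~\ref{commutative-thm} does not imply~(2). Let $R$ be the ring of locally constant functions from the ordinal space $[0,\omega_1]$ to a field. This is a von Neumann regular ring with the scattered spectrum $[0,\omega_1]$. The ideal $M$ of the functions vanishing at $\omega_1$ is the union of the strictly increasing chain of the principal ideals $Re_{[0,\alpha]}$, \,$\alpha<\omega_1$. So $M$ is not finitely generated, but every countable subset of $M$ lies in a cyclic submodule. The latter property passes to quotients, and it fails for semisimple modules of infinite length. By Lemma~\ref{minimal-lem}(c), the module $M$ has no minimal generating set.
\end{ex}

We do not know whether condition~(2) of Theorem~\ref{commutative-thm} implies~(1).

\end{document}
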